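# The Complete List of Integrable Scalar Defects in $\mathcal N=4$ SYM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all conformal defects of $\mathcal N=4$ SYM that are created by a pole in the scalar fields and have an integrable matrix product state in the $SO(6)$ sector. We assume no symmetry and no bound on the size of the matrices. Integrability forces the squared radius of an irreducible solution to have at most two eigenvalues. Solutions with one eigenvalue are fuzzy spheres, and the four- and five-spheres come in two-parameter families. Solutions with two eigenvalues are not spheres and form three infinite families, with $SO(6)$ or $U(3)$ symmetry. A single formula gives the reflection matrix in every case.

## 1 Introduction

A pole in the scalar fields of $\mathcal N=4$ SYM gives single-trace operators a one-point function at tree level. In the planar limit this is the overlap of a Bethe state with a matrix product state (MPS) built from the residues [2]. When the MPS is integrable in the sense of [3], the overlaps obey selection rules and can be written in closed form [10]. It is therefore natural to ask which poles are integrable.

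The first examples were the fuzzy two- and four-spheres of the D3-D5 and D3-D7 systems [4, 5] and the gamma matrices [6]. The $SU(2)\times SU(2)$ symmetric D3-D7 state is not integrable [7]. De Leeuw and Holguin [1] took up the classification. Assuming that the matrices are R-symmetry covariant, they argued from the charge $Q_3$ that non-commuting integrable solutions are fuzzy spheres. They proposed the fuzzy $S^3$ and $S^5$ as new examples. Gombor and Holguin then proved integrability for $S^3$ [8], and a pair of Pauli matrices was treated in [9].

In this paper we solve the classification problem. The result goes beyond [1] in three ways.

- Covariance is derived rather than assumed, and the list is proved to be both necessary and sufficient.
- The four- and five-spheres of [1] are one-parameter subfamilies of integrable two-parameter families.
- There are infinitely many integrable defects that are not spheres, including covariant ones. In [1] one term in the action of $Q_3$ was required to vanish by itself. This is correct when one of the scalars is zero, but not when all six are switched on.

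Some ingredients are known. Higher Landau levels on spheres were shown to solve Yang–Mills matrix equations by Hasebe [11]. The smallest non-spherical solutions below give two-site product states, whose reflection matrices are listed in [12]. We use the local eigenstate criterion of [14] and the square root relation of [6]. Reflection matrices that are rational in a split Casimir appear in [13].

Section 2 states the classification and section 3 proves that there are at most two radii. Sections 4 and 5 treat one and two radii, and section 6 constructs the reflection matrices. Two appendices contain the local criterion and an enumeration of weights.

## 2 Field theoretic set-up

**Equations of motion.** As in [1], we set the gauge field to zero and take $\phi_i=(t_i\oplus0)/z$, where $z$ is the distance to the defect. The $t_i$, $i=1,\dots,6$, are Hermitian matrices on a finite-dimensional space $V$. With repeated indices summed, they obey
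$$[t_j,[t_j,t_i]]=\mu\,t_i,\qquad \mu=3-\text{codimension}.\tag{2.1}$$
Since $\mu\operatorname{tr}t_it_i=\sum_{i,j}\|[t_i,t_j]\|^2$, the matrices commute unless $\mu>0$. We assume $\mu>0$. Its value can then be changed by rescaling, so walls and surfaces are treated together.

**Matrix product states.** The boundary state is
$$|\Psi_L\rangle=\operatorname{tr}(t_{i_1}\cdots t_{i_L})\,|i_1\dots i_L\rangle .$$
Let $T(u)$ be the transfer matrix of $R(u)=u+\mathbb P-\frac{u}{u+2}\mathbb K$, where $\mathbb P$ and $\mathbb K$ are the permutation and trace operators. Let $\Pi$ be space reflection. The defect is *integrable* if
$$T(u)|\Psi_L\rangle=\Pi T(u)\Pi|\Psi_L\rangle\quad\text{for all }L.\tag{2.2}$$
This implies $Q_3|\Psi_L\rangle=0$ [3], where $Q_3=\sum_n[h_{n-1,n},h_{n,n+1}]$ and $h=\mathbb P-\frac12\mathbb K$.

**The classification.** We label irreducible representations of $Spin(m)$ by dominant weights $(\lambda_1,\dots,\lambda_r)$, $r=\lfloor m/2\rfloor$, whose entries are all integers or all half-integers. A vector operator between two such representations is unique up to a factor. In (A) and (B) below, $t_i$ is the Hermitian vector operator on $V$.

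**Theorem.** *For a Hermitian solution of (2.1) with $\mu>0$, the following are equivalent:*

1. *$Q_3|\Psi_L\rangle=0$ for all large even $L$.*
2. *The defect is integrable.*
3. *Up to scale, an $O(6)$ transformation and a unitary change of basis, each non-zero irreducible block is one of the following.*

**(A)** *A fuzzy $S^{m-1}$, with $t_i=0$ for $i>m$:*

| $m$ | $V$ |
|---|---|
| 2 | $(\frac12)\oplus(-\frac12)$ |
| 3 | $(\lambda_1)$, $\lambda_1>0$ |
| 4 | $(\lambda_1,\frac12)\oplus(\lambda_1,-\frac12)$ |
| 5 | $(\lambda_1,\lambda_2)$, $\lambda_1\ge\lambda_2>0$ |
| 6 | $(\lambda_1,\lambda_2,\frac12)\oplus(\lambda_1,\lambda_2,-\frac12)$ |

**(B)** *An $SO(6)$ covariant solution on*
$$V=(p,s,s)\oplus(p+1,s,s),\ \ p\ge s\ge0,\qquad\text{or}\qquad V=(p,p,s)\oplus(p,p,s+1),\ \ p>s\ge0 .$$

**(C)** *A $U(3)$ covariant solution on $V=\mathrm{Sym}^n\mathbb C^3\oplus\mathrm{Sym}^{n+1}\mathbb C^3$, $n\ge0$, given by*
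$$t_{2a-1}=\frac{z_a+z_a^\dagger}{\sqrt2},\qquad t_{2a}=\frac{z_a-z_a^\dagger}{i\sqrt2}.\tag{2.3}$$
*Here $z_1,z_2,z_3$ act as bosonic creation operators on the first summand and as zero on the second.*

The four- and five-spheres of [1] have $\lambda_1=\lambda_2$. The simplest member of (B) is $t_i=|i\rangle\langle0|+|0\rangle\langle i|$ on $\mathbb C^7$. It has $\mu=5$ and $t_it_i=\mathrm{diag}(6,1,\dots,1)$.

## 3 Integrable defects

**Notation.** We take the $t_i$ irreducible, which Lemma 1 will justify. An operator $O$ on $\mathcal V=\mathbb C^6\otimes V$ is an array of matrices $O_{ij}$, and we write $O^T_{ij}=O_{ji}$. Matrices on $V$ act on $\mathcal V$ through the second factor. Define $\omega,e_j:V\to\mathcal V$ by $(\omega v)_i=t_iv$ and $(e_jv)_i=\delta_{ij}v$, and set
$$\begin{gathered}C=t_it_i,\qquad F=t_iCt_i,\qquad E_i=t_jt_it_j,\qquad W_i=[C,t_i],\\ \Omega=\omega\omega^\dagger,\qquad P=\Omega^T,\qquad A=P-\tfrac12C,\qquad \Lambda=A\big(A+\tfrac\mu2\big).\end{gathered}\tag{3.1}$$
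Thus $P_{ij}=t_jt_i$, $(P\omega)_i=E_i$ and $t_j\omega=Pe_j$. The squared radius $C=\omega^\dagger\omega$ is positive definite.

Let $\pi$ be the orthogonal projector onto $\omega V$, let $\mathcal T=\ker\omega^\dagger$ be its complement, and put $\hat t_j=(1-\pi)t_j|_{\mathcal T}$. The equation of motion reads
$$P\omega=\tfrac12C\omega+\tfrac12\omega(C-\mu),\qquad\text{that is,}\qquad A\omega=\tfrac12\omega(C-\mu).\tag{3.2}$$
In particular $A$ preserves $\mathcal T$.

**Integrability condition.** For the $SO(n)$ chain, $h=\mathbb P-\mathbb K/c$ with $c=\frac n2-1$. The density of $Q_3$ sends $t_it_jt_k$ to
$$q_{ijk}=[t_j,t_kt_i]+\frac{\delta_{ik}}cW_j+\delta_{ij}\Big(\frac{t_kC}{c^2}-\frac{E_k}c\Big)-\delta_{jk}\Big(\frac{Ct_i}{c^2}-\frac{E_i}c\Big).\tag{3.3}$$
We call a tensor of the form $X_{ij}t_k-t_iX_{jk}$ *telescoping*.

**Lemma 1.** *$Q_3|\Psi_L\rangle=0$ for all large even $L$ if and only if $q$ is telescoping on each irreducible block.*

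The proof is in appendix A. For $c=2$, equation (3.2) makes the last two terms of (3.3) telescoping, with $X_{ij}=-\frac14\delta_{ij}(C-\mu)$. Condition 1 of the theorem therefore becomes
$$[A_{ik},t_j]=Z_{ij}t_k-t_iZ_{jk}\tag{3.4}$$
for some $Z$. Averaging with the adjoint equation, we take $Z$ Hermitian. We remain free to add a real multiple of $\Omega$ to $Z$. Projecting (3.4) onto $\mathcal T$ on both sides gives
$$[A,\hat t_j]=0.\tag{3.5}$$
Adding the instances of (3.4) for $[A_{ij},t_k]$ and $[A_{jk},t_i]$ gives
$$[Z_{ik},t_j]=U_{ij}t_k-t_iU_{jk}-\tfrac12(\delta_{ij}W_k+\delta_{jk}W_i),\qquad U=P-Z^T.\tag{3.6}$$

**Contractions.** We now contract (3.4) and (3.6) in five ways. Put $D=Z+C$ and $Y=Z_{ii}+C-\frac\mu2$.

*Step 1.* Setting $j=i$ in (3.4) gives $t_iZ_{ik}=Yt_k-t_kC$. Hence $D\omega=\omega Y$, and $D$ preserves $\mathcal T$.

*Step 2.* Multiplying (3.4) by $t_k$ on the right gives
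$$ZC=\Lambda-\tfrac14C(C-\mu)+\Omega Y-\omega C\omega^\dagger.\tag{3.7}$$
Subtracting the adjoint, then transposing or tracing over $\mathbb C^6$, we find
$$[Z,C]=[\Omega,Y],\qquad [Z^T,C]=[P,Y],\qquad [C,Y]=0.\tag{3.8}$$
Applying the adjoint of (3.7) to $\omega$ and to $\phi\in\mathcal T$ gives
$$Ct_iY-Yt_iC=\big[\tfrac34C^2+\tfrac\mu4C,\,t_i\big],\tag{3.9}$$
$$CD\phi=\big(\Lambda+\tfrac34C^2+\tfrac\mu4C\big)\phi.\tag{3.10}$$

*Step 3.* Let $\xi=Z^T\omega$. Anticommuting (3.4) with $t_j$ gives $[A,C]_{ik}=[Z,P]_{ik}-t_i\xi_k+\xi_i^\dagger t_k$. By (3.8) this is
$$[D,A]_{ik}=t_i\eta_k-\eta_i^\dagger t_k,\qquad \eta=\xi-\tfrac12\omega Y.$$
The left side vanishes on $\omega V$ and preserves $\mathcal T$. The right side maps $\mathcal T$ into $\omega V$. So both sides vanish.

Contracting with $t_i$ then shows that $\eta_k=St_k$, where $S$ is Hermitian because $t_iSt_k=t_iS^\dagger t_k$. Setting $k=i$ in (3.4) gives $\xi_j-\xi_j^\dagger=-2W_j$. Thus $S-\frac12Y+2C$ commutes with every $t_j$ and is a number $\kappa$. We have shown that
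$$[D,A]=0,\qquad Z^T\omega=\tfrac12(Y\omega+\omega Y)-2C\omega+\kappa\,\omega.\tag{3.11}$$

*Step 4.* Anticommuting (3.6) with $t_j$ and using Step 1 gives
$$[Z,C]=[U,P]+[C-Y,\Omega]-\tfrac12[C,\Omega+P].$$
By (3.8) this reduces to $[Z^T,P]=\frac12[C,\Omega-P]$. On the other hand, (3.2), (3.8) and (3.11) give
$$\begin{aligned}Z^TP\omega&=\tfrac12PY\omega+\tfrac12P\omega Y-2CP\omega+\kappa P\omega,\\ PZ^T\omega&=\tfrac12PY\omega+\tfrac12P\omega Y-2PC\omega+\kappa P\omega.\end{aligned}$$
Comparing the two results, we obtain
$$[3P+\Omega,\,C]\,\omega=0.\tag{3.12}$$
Equivalently, $AC\omega=C\omega(\frac56C-\frac\mu2)-\frac13\omega F$. Applying $\omega^\dagger$ and $1-\pi$ yields
$$[C,F]=0,\qquad A\Phi=\Phi\big(\tfrac56C-\tfrac\mu2\big),\qquad\text{where }\Phi=(1-\pi)C\omega.\tag{3.13}$$

*Step 5.* Multiplying (3.6) by $t_k$ on the right gives
$$U_{ij}C=(ZP)_{ij}-t_jt_iY+t_jCt_i+t_i\upsilon_j+\tfrac12\delta_{ij}(C^2-F)+\tfrac12W_it_j,\tag{3.14}$$
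where
$$\upsilon_j=(U\omega)_j=\tfrac52Ct_j+\tfrac12t_jC-\tfrac12\{Y,t_j\}-\big(\kappa+\tfrac\mu2\big)t_j .$$
Contracting (3.14) with $t_i$ on the left gives
$$\upsilon_j^\dagger C-C\upsilon_j-[Y,E_j]=t_it_jCt_i-t_iCt_jt_i+\tfrac12[F-C^2,t_j].$$
By (3.9) the left side is $[-\frac74C^2+(\kappa+\frac34\mu)C+\frac\mu2Y,\,t_j]$. By (3.12) the right side is $[\frac56F-\frac\mu2C,\,t_j]$. Irreducibility now implies
$$\tfrac56F+\tfrac74C^2-\big(\kappa+\tfrac54\mu\big)C-\tfrac\mu2Y=\text{const}.\tag{3.15}$$

**Solving for the radius.** These identities determine the form of $C$.

**Proposition 2.** *Either $C$ is a number, or $C$ has exactly two eigenspaces $V_0,V_1$ and the $t_i$ exchange them.*

*Proof.* It suffices to show that $\Phi=0$. In that case $C\omega=\omega C^{-1}F$, so $Ct_iC=t_iF$. The left side is Hermitian, so $F$ commutes with the $t_i$ and is a number. Then $t_i$ maps the $C$-eigenspace $\gamma$ into the eigenspace $F/\gamma$, and irreducibility finishes the proof.

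*(a) Decomposing $\mathcal V$.* Let $B=(1-\pi)C|_{\mathcal T}$. Projecting (3.10) onto $\mathcal T$ shows that $BD$ is Hermitian, so $[B,D]=0$. Multiplying (3.10) by $C^{-1}$ before projecting shows that $\Lambda$ commutes with the compression of $C^{-1}$, and hence with $B$. Choose an orthonormal basis of $\mathcal T$ that diagonalizes $B$, $D$ and $\Lambda$.

By (3.10), each basis vector $\phi$ is annihilated by a quadratic polynomial in $C$. Let $\mathcal T'$ be the span of the basis vectors that are eigenvectors of $C$. Any other basis vector has two components, with $C$-eigenvalues $\gamma\ne\gamma'$, and
$$D\phi=\big(\tfrac34(\gamma+\gamma')+\tfrac\mu4\big)\phi,\qquad\Lambda\phi=\tfrac34\gamma\gamma'\phi.\tag{3.16}$$
These components span a plane containing $C\phi-B\phi=\omega v$, where $v=C^{-1}\Phi^\dagger\phi\ne0$. We call $v$ a *branching vector*. Different planes are orthogonal, and $\Phi v$ is a non-zero multiple of $\phi$.

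By (3.13) and (3.16), $Cv=\beta v$, where $\beta$ is the unique positive root of
$$\tfrac56\beta\big(\tfrac56\beta-\tfrac\mu2\big)=\tfrac34\gamma\gamma'.\tag{3.17}$$
Since $C\omega v$ lies in the plane, $v$ is an eigenvector of $F$. By (3.15) it is also an eigenvector of $Y$.

The orthogonal complement of the branching vectors in $V$ is $\ker\Phi$. Choose in it a basis of joint eigenvectors $x$ of $C$, $F$ and $Y$. Each $\omega x$ is then an eigenvector of $C$, with eigenvalue $F_x/C_x$.

Thus $\mathcal V$ is the orthogonal sum of $\mathcal T'$, the planes, and the lines spanned by the $\omega x$. Each summand is invariant under $C$, $A$, $D$ and $\Omega$, and also under $Y$ by (3.9).

*(b) One off-diagonal block.* Suppose a branching vector $v$ exists. By (3.9), the two components of $\omega v$ are eigenvectors of $Y$. Adding $\zeta\Omega$ to $Z$ adds $\zeta C$ to $Y$, so we can make their eigenvalues equal, say to $y'$. Writing $Yv=yv$ and $\sigma=\gamma\gamma'/\beta$, equation (3.9) gives
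$$y=\tfrac34(\gamma+\gamma')+\tfrac\mu4,\qquad y'=\tfrac34(\beta+\sigma)+\tfrac\mu4.$$
Let $\mathsf p$ and $\mathsf p'$ project onto the eigenspaces $(\gamma,y')$ and $(\gamma',y')$ of $(C,Y)$, and write $O^\flat=\mathsf p'O\mathsf p$. We need four facts.

- In a product $\mathsf p't_it_j\mathsf p$, the only intermediate basis vectors are branching vectors with the same $\gamma,\gamma'$. By (3.17) and (3.9) they all have $C=\beta$ and $Y=y$.
- $(Z^T)^\flat=0$, by (3.8).
- $(DP)^\flat=yP^\flat$. On the planes that contribute, $D$ equals $y$. On $\mathcal T'$, both $D$ and $\Lambda$ commute with $C$ and $P$. By (3.10), a joint eigenspace of $D$ and $\Lambda$ on which $C$ takes both values $\gamma,\gamma'$ has $D=y$.
- $P^\flat$ and $\Omega^\flat$ are linearly independent. On the plane of $v$, the operator $[3P+\Omega,C]$ is off-diagonal and kills $\omega v$, so there $P^\flat=-\frac13\Omega^\flat\neq0$. But $P^\flat=(\Omega^\flat)^T$, so a global proportionality constant would have to be $\pm1$.

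The $\flat$ block of (3.14) is therefore
$$\gamma P^\flat=(y-y'+\beta-\gamma')P^\flat+\Big[2\beta+\tfrac12(\gamma+\gamma'-y-y'-\mu)-\kappa\Big]\Omega^\flat,$$
and comparing coefficients gives
$$\beta=\gamma+\gamma'+3\sigma,\qquad\kappa=\tfrac74\beta-\tfrac34\sigma-\tfrac34\mu.\tag{3.18}$$

*(c) The contradiction.* The first equation in (3.18) shows that $\beta>\gamma,\gamma'$ for every branching vector. So no $t_j$ has a matrix element between two branching vectors, since each would have the larger $C$-eigenvalue.

The vectors $t_jv$ are thus combinations of basis vectors $x\in\ker\Phi$ with $F_x=\beta C_x$. Both values $C_x=\gamma$ and $C_x=\gamma'$ occur, each with $Y=y'$. Evaluating (3.15) on both gives
$$\kappa+\tfrac54\mu=\tfrac56\beta+\tfrac74(\gamma+\gamma').$$
Together with (3.18) this says $\frac\mu2=\frac56\beta-\frac92\sigma$. But (3.17) says $\frac\mu2=\frac56\beta-\frac9{10}\sigma$, and $\sigma>0$. Hence there is no branching vector, and $\Phi=0$. ∎

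## 4 Fuzzy spheres

Let $C_0,C_1$ be the values of $C$ on $V_0,V_1$, and let $\Gamma=+1$ on $V_0$ and $\Gamma=-1$ on $V_1$. For a single radius we put $C_0=C_1$. The operators $C$, $\pi$ and $P$ now commute, and
$$P\omega=\nu\omega,\qquad 2\nu=C_0+C_1-\mu.$$
For $\phi\in\mathcal T$ we have $\sum_j\|\hat t_j\phi\|^2=\langle\phi,(C-P^2/C)\phi\rangle$. So an eigenvector of $P$ and $C$ in $\mathcal T$ is killed by all $\hat t_j$ exactly when $P=\pm C$. Otherwise we call it *active*.

**Symmetry generators.** Rotate so that $t_1,\dots,t_m$ are linearly independent and the others vanish. Let $M$ be a Hermitian operator on $\mathbb C^m\otimes V$ that commutes with $C$ and equals $\frac12d\,\Gamma$ on $\omega V$. Here $d$ is real, and $d=0$ for a single radius. Consider the relation
$$[M_{ik},t_j]=\delta_{ij}t_k-t_i\delta_{jk}.\tag{4.1}$$
Its right side is $e_j\omega^\dagger-\omega e_j^\dagger$. Projecting onto $\mathcal T$, and separately acting on $\omega$ with $t_j\omega=Pe_j$, shows that (4.1) is equivalent to
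$$[M,\hat t_j]=0,\qquad \big(M+\tfrac12d\,\Gamma\big)P=C-\Omega.\tag{4.2}$$
On $\omega V$ the second equation says $d\nu=C_0-C_1$.

Suppose that (4.1) holds and that $M$ is a function of $P$, $\pi$ and $C$. The combination $M_{ik}+M_{ki}$ commutes with the $t_j$. So $M_{ik}=J_{ik}+g_{ik}$, with numbers $g_{ik}$ and traceless matrices $J_{ik}=-J_{ki}$.

A traceless matrix is determined by its commutators with the $t_j$. Hence the $J_{ik}$ represent $\mathfrak{so}(m)$, and $t_j$ is a vector operator. Since $M$ is invariant, $g_{ik}=g\delta_{ik}$; for $m=2$ this holds after shifting $J_{12}$ by a constant. Setting $j=k$ in (4.1) gives $g=\frac{m-1}2$.

Thus $M$ is the shifted split Casimir. On a summand $\lambda'$ of $\mathbb C^m\otimes\lambda$ it equals half the difference of the quadratic Casimirs of $\lambda'$ and $\lambda$:
$$M=\tfrac12\pm\ell_a\ \text{ for }\lambda'=\lambda\pm\varepsilon_a,\qquad M=0\ \text{ for }\lambda'=\lambda,\qquad \ell_a=\lambda_a+\tfrac m2-a.\tag{4.3}$$
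Here $\varepsilon_a$ are the unit weights and $\lambda'$ must be dominant. The summand $\lambda'=\lambda$ occurs exactly when $m$ is odd and $\lambda_r>0$. Conversely, for any vector operator, the $M$ defined by (4.3) obeys (4.1).

**One radius.** By (3.5), $P$ commutes with $\hat t_j$. Let $K$ project onto the kernel of $P$ in $\mathcal T$. Since $Kt_j\omega=KPe_j=0$, it commutes with every $t_j$, so its entries are numbers. Then $K\omega=0$ and linear independence show that $K$ vanishes on $\mathbb C^m\otimes V$.

We can therefore define $M=CP^{-1}$ on $\mathcal T$ and $M=0$ on $\omega V$. This satisfies (4.2), so $t_j$ is a vector operator that connects only representations with equal Casimir. By (4.3) there are two possibilities.

- For odd $m$, a weight with $\lambda_r>0$ is connected to itself.
- For even $m$, the weights $(\lambda_1,\dots,\lambda_{r-1},\pm\frac12)$ are connected to each other.

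In both cases $t_j$ is the unique vector operator, tensored with a matrix on the multiplicity spaces. An eigenvector, or a pair of singular vectors, of that matrix gives an invariant subspace. So the multiplicities are one, and we obtain (A). For $m=5$ the solution is the Pauli–Lubanski vector $t_a\propto\epsilon_{abcde}J_{bc}J_{de}$.

Conversely, take a space in (A). The matrix $C$ is a number, because the summands have equal dimension. Uniqueness of the vector operator gives $E_i=\nu t_i$, so (2.1) holds. By (4.2), $P=C/M$ on $\mathcal T$, while $P=0$ in the unused directions. Hence (3.5) holds. The solution is irreducible, because the $J_{ik}$ lie in the algebra generated by the $t_i$.

## 5 Defects with two radii

Now let $C_0\ne C_1$. Equation (3.10) gives $Z=\Lambda/C-\frac14(C-\mu)$ on $\mathcal T$. The map $v\mapsto(W_iv)_i$ takes values in $\omega V$, so projecting (3.6) gives $[Z,\hat t_j]=0$.

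An active vector and its images under $\hat t_j$ have the same value of $A$ but different values of $C$. Therefore $\Lambda=-\frac14C_0C_1$ on active vectors. Writing $P_a=A+\frac12C_a$ for the value of $P$ on the $V_a$ side, this is
$$P_0P_1=\nu A\qquad\text{on active vectors.}\tag{5.1}$$

**$SO(6)$ symmetry.** Suppose $\nu\ne0$. By (5.1), $P$ is invertible on $\mathcal T$, so $m=6$. On active vectors,
$$\frac{C_0}{P_0}-\frac{C_1}{P_1}=\frac{(C_0-C_1)A}{P_0P_1}=\frac{C_0-C_1}{\nu}=:d.\tag{5.2}$$
Put $M=CP^{-1}-\frac12d\,\Gamma$ on $\mathcal T$ and $M=\frac12d\,\Gamma$ on $\omega V$. Then (4.2) holds. So $t_j$ is an $SO(6)$ vector operator, and it connects only weights whose Casimirs differ by $d$. Appendix B shows that (3.5) then holds exactly for the pairs in (B).

Conversely, these pairs solve (2.1) and are irreducible, for the reasons given in section 4. They obey (5.1), because (4.2) gives $C_0/P_0-C_1/P_1=d$ and $d\nu=C_0-C_1$.

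**$U(3)$ symmetry.** Suppose $\nu=0$. Then exactly one of $P_0,P_1$ vanishes on an active vector. Let $K$ now project onto the full kernel of $P$, which contains $\omega V$, and set $G=\Gamma(2K-1)$.

The involution $G$ commutes with $\hat t_j$. Also $Gt_j\omega=t_jG\omega$, because $t_j\omega=Pe_j$ lies in the range of $P$. So $G$ commutes with the $t_j$ and is a numerical matrix. Call its eigenspaces $H^\pm\subset\mathbb C^6$. Then
$$\ker P=(H^+\otimes V_0)\oplus(H^-\otimes V_1).$$
This space contains the range of $\Omega$. Since $P=\Omega^T$, it follows that $H^\mp\subset\overline{H^\pm}$. Thus $H^\pm$ are complex conjugate and three-dimensional. After an $O(6)$ transformation the $t_i$ have the form (2.3), for some maps $z_a:V_0\to V_1$.

On $H^-\otimes V$ define
$$M=C_0P^{-1}\ \text{ on }H^-\otimes V_0,\qquad M=\frac{2C_0}{C_0-C_1}(1-\pi)\ \text{ on }H^-\otimes V_1.$$
Active vectors in $H^-\otimes V_0$ have $P_0=\frac12(C_0-C_1)$, so $M$ commutes with $\hat t_j$. For $v\in V_0$, the vector $[M,t_j]\omega v=MPe_jv$ is the $H^-$ part of $C_0e_jv$. In components, these two statements give
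$$[M_{ab},z_c]=-z_a\delta_{bc}.$$
As in section 4, $V$ is then an $\mathfrak{su}(3)$ module and $z_a$ is a triplet. Up to a sign and a constant on each of $V_0,V_1$, the operator $M$ is the split Casimir.

On $H^-\otimes V_1$, $M$ has at most two eigenvalues. The split Casimir has three distinct eigenvalues on $\bar{\mathbf 3}\otimes[n_1,n_2]$ when both Dynkin labels are non-zero. So $V_1$ contains only representations $[n,0]$ and $[0,n]$. Exchanging the two sides gives the same for $V_0$.

Since $M$ vanishes on $\omega V_0$, the Casimir difference across $z_a$ is fixed. Each representation therefore has a unique partner, and $V_0,V_1$ are irreducible. Up to exchange and conjugation, the possible pairs are $[n,0]\to[n+1,0]$ and $[1,0]\to[0,1]$. The second has $C_0=C_1$, because $C_0\dim V_0=C_1\dim V_1$. This leaves (C).

Conversely, the solutions (C) are irreducible and have $E_i=0$, $C_0=n+3$ and $C_1=n+1$. The oscillator relations give the eigenvalues of $P$:

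- On $H^-\otimes V_0$, where $P_{ab}=z_b^\dagger z_a$, they lie in $\{C_0,1\}$.
- On $H^+\otimes V_1$, where $P_{ab}=z_bz_a^\dagger$, they lie in $\{C_1,-1\}$.
- On the other two blocks $P$ vanishes.

So active vectors have $A=-\frac12C_1$ in $H^-\otimes V$ and $A=-\frac12C_0$ in $H^+\otimes V$. The $\hat t_j$ preserve these two spaces, so (3.5) and (5.1) hold.

## 6 Reflection matrices

We have shown that condition 1 implies condition 3. Every solution on the list obeys (3.5), and also (5.1) if it has two radii. We now derive (2.2) from these two properties.

**Square root relation.** Let $w=u/(u+2)$. The two sides of (2.2) are the MPS built from
$$\mathcal A_j=ut_j+\omega e_j^\dagger-w\,e_j\omega^\dagger,\qquad\mathcal B_j=ut_j+e_j\omega^\dagger-w\,\omega e_j^\dagger.$$
Following [6], it suffices to find an invertible $\psi(u)$ with $\mathcal A_j\psi=\psi\mathcal B_j$. Let $\bar C$ denote $C$ with its two values exchanged, and set
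$$\psi(u)=g\,\pi+\bar g\,\frac{uP-wC}{uP+C}\,(1-\pi),\qquad g=u\nu+\bar C-wC,\qquad\bar g=u\nu+C-w\bar C.\tag{6.1}$$
This is invertible for generic $u$, and $\psi(0)=\Omega$. We check the relation block by block for real $u$.

*From $\omega V$.* We have
$$\mathcal A_j\omega=(uP+\Omega-wC)e_j,\qquad\mathcal B_j\omega=(uP+C-w\Omega)e_j,\qquad \psi\omega=\omega\bar g.$$
So we need $\bar g\,(uP+\Omega-wC)=\psi\,(uP+C-w\Omega)$. On $\mathcal T$ this is the definition of $\psi$. On $\omega V$ we have $\Omega=\bar C$ and $P=\nu$, and both sides equal $g\bar g$.

*From $\mathcal T$ to $\omega V$.* This block is the adjoint of one just checked, since $\mathcal B_j=\mathcal A_j^\dagger$ and $\psi$ is Hermitian.

*From $\mathcal T$ to $\mathcal T$.* We need $[\psi,\hat t_j]=0$. For one radius this follows from (3.5). For two radii, (5.1) and the identity $uw=u-2w$ give
$$(uP_0-wC_0)(uP_1+C_1)=uA\,(u\nu+C_1-wC_0)$$
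on active vectors, and likewise with $0\leftrightarrow1$. So $\psi$ has the same value on an active vector and on its images.

This proves (2.2) for generic real $u$, and hence for all $u$. States add under direct sums, so the theorem follows. ∎

**Other orthogonal chains.** Part of the argument holds for every $SO(n)$ chain, $n\ge3$, without assuming an equation of motion. Take irreducible Hermitian matrices with $\dim V>1$ that are linearly dependent, so that we may set $t_n=0$. Suppose $q$ is telescoping.

The components $i=k=n$ of (3.3) show that $C$ is a number. The components $i=j=n$ and $j=k=n$ show that $X_{nn}$ commutes with the $t_i$, so $E_i\propto t_i$. Section 4 now applies unchanged, and so does (6.1) with $w=u/(u+c)$.

Such an MPS is therefore integrable exactly when it comes from the vector operator of $Spin(m)$, $2\le m<n$, with $\lambda_r>0$ for odd $m$ or $\lambda_r=\pm\frac12$ for even $m$.

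## 7 Conclusions

The integrable scalar poles are the fuzzy spheres (A) and the two-radius families (B) and (C). In each case the R-symmetry is a consequence of integrability. For solutions of (2.1), the result also confirms the conjecture of [1] that $Q_3$ alone detects integrability.

As in [1], integrability here refers to the tree-level boundary state in the scalar sector. We have made no claim about sectors with derivatives or fermions, loop corrections, stability, or defects with gauge field profiles. The reflection matrix (6.1) is the input needed for the overlap formula of [10], and evaluating that formula for the new families is a natural next step. It would also be interesting to learn whether the two-radius solutions have a brane description.

## A The local criterion

A telescoping density sums to zero on a periodic chain. For injective MPS the converse was proved in [14]. We also need states of period two and direct sums, so we give a proof for Hermitian matrices.

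For irreducible $t_i$, the map $\mathcal E(X)=t_jXt_j$ is self-adjoint, completely positive and irreducible. By [15], its spectral radius $\theta$ is a simple eigenvalue, with an eigenvector $\rho>0$ that we normalize by $\operatorname{tr}\rho^2=1$. The only other possible eigenvalue of that modulus is $-\theta$. If present, it is simple with eigenvector $\Gamma\rho$, where $\Gamma$ is an involution that commutes with $\rho$ and anticommutes with the $t_j$.

Call a tensor *transverse* if $t_i\rho\,q'_{i\dots}=0$. Every tensor is a transverse one plus one of the form $t_ix_{\dots}$. Modulo telescoping terms, a leading factor $t_i$ can be moved to the end. Doing this three times reduces $q$ to a transverse tensor plus $x\,t_it_jt_k$, for some matrix $x$.

One more such step replaces $x$ by $(\theta\rho)^{-1}\mathcal E(\rho x)$. This map is diagonalizable and fixes only multiples of the identity. So, modulo telescoping terms,
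$$q_{ijk}\equiv\alpha\,t_it_jt_k+q'_{ijk},$$
with $\alpha$ a number and $q'$ transverse. If $\Gamma$ exists, $q'$ can be taken odd under it.

Now expand $\|Q_3\Psi_L\|^2$. Consider a term with a single insertion of $q'$, or with insertions at different positions in the bra and the ket. It contains at least $L/2-3$ consecutive factors of $\mathcal E$, followed by a transverse index contracted with $t_i$. The eigenvalues $\pm\theta$ do not contribute to such a term, so it is exponentially smaller than $\theta^L$. For even $L$ this leaves
$$\|Q_3\Psi_L\|^2=N_0\,\theta^L\Big(|\alpha|^2L^2+L\theta^{-3}\operatorname{tr}\rho\,q'^{\dagger}_{ijk}\rho\,q'_{ijk}\Big)+o(\theta^L),$$
where $N_0\in\{1,2\}$ counts the eigenvalues of modulus $\theta$. If the left side vanishes for all large even $L$, then $\alpha=0$ and $q'=0$.

Finally, consider a direct sum. Blocks that are equivalent up to a sign give the same state for even $L$. For other pairs of blocks, the mixed transfer map has spectral radius strictly below the geometric mean of their values of $\theta$ [16]. Their cross terms are therefore negligible. So $q$ is telescoping on each block with the largest $\theta$. Removing these blocks and repeating proves Lemma 1. ∎

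## B Weights of the $SO(6)$ covariant solutions

**Reduction to one pair.** Here $\ell=(\lambda_1+2,\lambda_2+1,\lambda_3)$, and $d\ne0$. The six numbers $\pm\ell_a$ are distinct unless $\lambda_3=0$. By (4.3), each weight therefore has at most one partner, with one exception. The weight $(\lambda_1,\lambda_2,0)$ may be joined to both $(\lambda_1,\lambda_2,\pm1)$, and we call this a *fork*.

Multiplicities are one, as in section 4. For a fork, let $B_\pm$ be the two maps on multiplicity spaces. Constancy of $C$ makes $B_+^\dagger B_+$ and $B_-^\dagger B_-$ commute, and a common eigenvector gives an invariant subspace.

After exchanging the sides and reflecting if necessary, we have $V_0=\lambda$ with $\lambda_3\ge0$, and $V_1=\lambda+\varepsilon_b$ or the fork. Then $d=1+2\ell_b$ and $C_0/C_1=\dim V_1/\dim V_0$.

**The matching condition.** Label the summand $\lambda\pm\varepsilon_a$ of $\mathcal T\cap(\mathbb C^6\otimes V_0)$ by $y=\pm\ell_a$. By (4.2), the values of $P$ on it and on its image are
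$$P_0=\frac{C_0}{1+y+\ell_b},\qquad P_1=\frac{C_1}{y-\ell_b}.$$
It is active when $1+y+\ell_b\ne\pm1$. Condition (3.5) says that $P_0-\frac12C_0=P_1-\frac12C_1$ on every active summand, that is,
$$C_0\big[(\ell_b-\tfrac12)^2-(y-\tfrac12)^2\big]=C_1\big[(\ell_b+\tfrac32)^2-(y-\tfrac12)^2\big].\tag{B.1}$$
Since $C_0\ne C_1$, all active summands must have the same value of $|y-\frac12|$.

- **$b=1$.** If $\lambda_2>\lambda_3$, then $y=-\ell_2$ and $y=\ell_3$ are both active and give different values. So $\lambda_2=\lambda_3$. The only possible active labels are then $\ell_2$ and $-\ell_3$.
- **$b=2$.** The label $\ell_1$ is active. If $\lambda_2>0$, so is $-\ell_3$. If $\lambda_1>\lambda_2+1$, so is $-\ell_1$. Either gives a different value, so $\lambda=(1,0,0)$. At $y=3$ the right side of (B.1) then vanishes and the left side does not. There is no solution.
- **$b=3$.** The label $\ell_1$ is active. If $\lambda_1>\lambda_2$, so is $-\ell_1$, with a different value. So $\lambda_1=\lambda_2$. The only other possible active label is $-\ell_2$.

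In both surviving cases the two unchanged entries of $\ell$ are $l+1$ and $l$ for some $l$, and every active label has $|y-\frac12|=l+\frac12$. With $x=\ell_b$, equation (B.1) becomes
$$\frac{C_0}{C_1}=\frac{(x+l+2)(x-l+1)}{(x+l)(x-l-1)}.$$
Weyl's dimension formula gives
$$\frac{\dim(\lambda+\varepsilon_b)}{\dim\lambda}=\frac{(x+1)^2-(l+1)^2}{x^2-(l+1)^2}\cdot\frac{(x+1)^2-l^2}{x^2-l^2},$$
which is the same expression. So (B.1) holds for both families in (B). For a fork, $\dim V_1$ is twice as large and (B.1) fails. ∎
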